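\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{alemma}{Lemma}[section]
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ow}{\overline{w}}
\newcommand{\os}{\overline{s}}
\title{The Generalized War of Attrition\\with Asymmetric Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper studies a war of attrition in which $N$ asymmetric, privately informed players compete for $M$ prizes and several observed exits are needed to end the game. Every player may be stubborn, and I consider all equilibria as the period length vanishes. With one prize, they converge to a single outcome: each type has an index that depends only on his own cost distribution, all but the two players with the lowest indices exit at once, and the lowest index wins at an explicit time. With two or more prizes, the instant reduction of the field to $M+1$ players that Bulow and Klemperer find for identical players generically fails, in every equilibrium. For any number of prizes, as stubborn types become rare, the players whose ordinary costs can be lowest generically win without delay.
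\end{abstract}

\section{Introduction}

Many wars of attrition do not end with the first exit. Five firms enter a market that can support one, a primary starts with a dozen candidates, and a public project needs several sponsors. Those who stay see each exit, and then fight a smaller war with what they have learned about one another.

The benchmark for such conflicts is the generalized war of attrition of \citet{bulow1999}. Their players are identical ex ante and play a symmetric equilibrium. In the limit in which leaving ends a player's costs, they find \emph{instant sorting}: the field shrinks at once to one player more than there are prizes, and the right players leave although their types are private. Real contestants are rarely believed to be identical. \citet{kambe2019} and \citet{li2023} solve asymmetric wars with any number of players, but in their models one exit ends the game.

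This paper asks who wins, and how fast the field shrinks, when players differ and several must exit. The difficulty is that the reward for outlasting an opponent is now the value of another asymmetric war. This value depends on who has left and on the beliefs about everyone else, and it is often zero, so indifference conditions no longer give a regular system of differential equations. I keep the primitives of \citet{li2023}, including \emph{stubborn} types who never exit, let $N$ players compete for $M\leq N-2$ prizes in discrete time, and study all perfect Bayesian equilibria as the period length vanishes. I do not restrict strategies to be symmetric, Markov or smooth.

With one prize, the limit outcome is unique and explicit (Theorem~\ref{index}). Each type has an \emph{index} computed from his own cost distribution alone. Unless two players are stubborn, all but the two with the lowest indices exit at time zero, and the lowest index wins. Sorting is thus instant, but it follows indices and need not follow costs. The theorem also holds for any number of prizes when the distributions differ only in their upper bounds. In particular, identical players sort instantly in every equilibrium.

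With two or more prizes, instant sorting is exceptional (Theorem~\ref{failure}). Under a generic condition on one number per player, every equilibrium keeps at least $M+2$ players fighting for a positive length of time, with a probability bounded away from zero, even when nobody is stubborn. The reason is geometric. Instant sorting requires beliefs to follow the equilibrium paths of all the possible final contests at once. With one prize these paths fit together, and with more prizes they generically do not. The reduction of the field is nevertheless complete by a fixed date (Proposition~\ref{finite}).

Finally, I let stubborn types become rare. For every number of prizes and in every equilibrium, the $M$ players whose ordinary costs can be lowest then generically win at once, whatever the realized costs (Theorem~\ref{rare}).

\emph{Outline.} Section~\ref{model} sets up the game. Section~\ref{analysis} establishes existence and treats one prize and several prizes in turn. Section~\ref{raresec} studies rare stubborn types. Section~\ref{discussion} discusses the literature, an example and what remains open. The appendices contain all proofs.

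\section{Model}\label{model}

\paragraph{Players and information.}
There are $N$ players and $M$ prizes, each worth one, with $1\leq M\leq N-2$. Player $i$ discounts at rate $r_i>0$ and privately knows his \emph{type} $w_i$, his flow cost of staying in the war. Types are independent. The distribution $G_i$ of $w_i$ has a continuous and positive density $g_i$ on $[\underline w_i,\ow_i]$, where $\underline w_i<0<\ow_i$. Types $w_i\leq0$ are \emph{stubborn}. As in \citet{li2023}, $g_i/G_i$ is the \emph{revelation rate}.

\paragraph{Game and payoffs.}
Period $k=0,1,\dots$ takes place at time $k\Delta$, where $\Delta\in(0,1]$. In each period the remaining players choose simultaneously to exit or to stay. Exit is public and irreversible. If at most $M$ players stay, each of them wins a prize and the game ends. A player who exits or wins at time $\tau_i\in[0,\infty]$ earns
\begin{equation}\label{payoff}
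e^{-r_i\tau_i}\mathbf 1\{i\text{ wins}\}-w_i\int_0^{\tau_i}e^{-r_is}\,ds.
\end{equation}
A player \emph{remains at time $t$} if he is in the game at the start of period $\lceil t/\Delta\rceil$.

The game also describes a good that player $i$ values at $v_i$ and can buy at price $c_i$, and that becomes free once $N-M$ players have bought it. With $w_i=r_i(v_i-c_i)/c_i$, his payoff is $v_i-c_i$ plus $c_i$ times (\ref{payoff}). The public good game of \citet{li2023} is the continuous-time case with one buyer.

\paragraph{Equilibrium.}
A strategy gives a probability of exit for each type and public history. An \emph{equilibrium} is a profile that is optimal for every type at every history, when beliefs about the remaining players are independent and each is derived from that player's own strategy by Bayes' rule. Negative types never exit, so this rule always applies.

\paragraph{States and indices.}
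A \emph{state} $(S,x)$ consists of a set $S$ of at least $M+1$ players and a \emph{current type} $x_i\in[0,\ow_i]$ for each $i\in S$. In the game from this state, the players in $S$ have their types conditioned on $w_i\leq x_i$. Given an equilibrium of that game, the \emph{value} $U_i(w)$ is the highest payoff that type $w$ can obtain against the others' strategies. It is defined also for $w>x_i$. The game is in the \emph{shakeout} while $|S|\geq M+2$ and in the \emph{final stage} when $|S|=M+1$.

The \emph{index} of type $w\geq0$ of player $i$ is
\begin{equation}\label{Psi}
\Psi_i(w):=\int_0^w y\,\frac{g_i(y)}{G_i(y)}\,dy,
\end{equation}
and $\Psi_i(w):=w$ for $w<0$. I write $\sigma_i:=\Psi_i(w_i)$ for player $i$'s realized index, $s_i:=\Psi_i(x_i)$ for his \emph{current index}, and $\os_i:=\Psi_i(\ow_i)$. The war is an \emph{upper-truncated-distribution (UTD) war} if any two players have the same revelation rate at all positive types that both can have. Discount rates may differ. In a UTD war, indices are ordered like costs.

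\section{Equilibrium Analysis}\label{analysis}

\subsection{Existence and the Final Stage}

\begin{Lemma}\label{existence}
The game from every state has an equilibrium. In every equilibrium and at every history, each remaining player has a nonnegative cutoff such that higher types exit and lower types stay.
\end{Lemma}

\emph{Proof}. See Appendix~\ref{prelim}.
\medskip

Each period therefore replaces a player's current type by the smaller of it and his cutoff, and play after any history is an equilibrium of the game from a state. I write $x^\Delta(t)$ for the vector of current types at time $t$ on the \emph{no-exit path}, along which everyone stays.

The final stage ends with one exit. Its continuous-time version is the game of \citet{li2023}, in which each of $k$ players who exit together receives $(k-1)/k$ of a prize. I use the following results of that paper for a final-stage state with all $x_i>0$. The first two hold for any set of at least two players.
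\begin{enumerate}
\item[(L1)] The equilibrium is unique up to null sets of types (his Lemma~1 and Theorem~1). The types of player $i$ above a \emph{curve} $\Phi_i(t)$ exit by time $t$. The curve is continuous, positive and piecewise continuously differentiable, and it tends to $0$. It equals $x_i$ before an \emph{activation time} $d_i$ and falls strictly from $d_i$ on, when $i$ is \emph{active}. At least two players have $d_i=0$. At most one \emph{exits instantly}, meaning that $\Phi_i(0)<x_i$.
\item[(L2)] Let $\eta_i:=-\frac{d}{dt}\ln G_i(\Phi_i)$ and $h_{-i}:=\sum_{j\neq i}\eta_j$. Then $h_{-i}(t)=\Phi_i(t)$ for $t>d_i$, and $h_{-i}(t)>x_i$ for $0<t<d_i$ (his Lemmas~1 and~B.2).
\item[(L3)] If $M=1$ or the war is UTD, then $\Psi_i(\Phi_i(t))=\min\{s_i,s(t)\}$ for a continuous, strictly decreasing function $s(t)$ that starts at the second-highest current index. Lowering the highest current index to the second highest does not change the curves (his Appendix~B.2 and Section~3.4).\footnote{Li's UTD wars have a common discount rate. In the present units, the necessary and sufficient conditions of his Lemma~1 depend only on the upper bounds and on the revelation rates of positive types, so his solution applies.}
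\item[(L4)] The states at which nobody exits instantly and every $d_i$ is zero lie on one strictly decreasing orbit, the \emph{saddle path}, of
\begin{equation}\label{ode}
\Phi_i'=\frac{G_i(\Phi_i)}{g_i(\Phi_i)}\Big[\Phi_i-\frac1M\sum_{j}\Phi_j\Big].
\end{equation}
The linearization of (\ref{ode}) at $0$ has exactly one stable direction, and the orbit approaches $0$ tangent to it (his Lemma~2 and its proof).
\end{enumerate}

I extend the curves to states with zero coordinates. If at least two current types are positive, those players follow their own equilibrium, and the others have $\Phi_i\equiv0$ and $d_i=\infty$. Otherwise all players have $\Phi_i\equiv0$ and $d_i=0$, so a lone player with $x_i>0$ exits instantly unless he is stubborn. Then (L2) and (L3) still hold, with $s(t)\equiv0$ in the second case.

At a final-stage state $(R,x)$, let $Q_{-i}(t)$ be the probability that no opponent of $i$ exits by $t$ under these curves. The value of type $w$ is
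\begin{equation}\label{V}
V_i(w;R,x):=1-Q_{-i}(0)+\sup_{t\geq0}\int_0^te^{-r_iu}Q_{-i}(u)\,[h_{-i}(u)-w]\,du.
\end{equation}
By (L2),
\begin{equation}\label{zero}
V_i(x_i;R,x)=0\iff d_i=0\text{ and no opponent of $i$ exits instantly}.
\end{equation}

\begin{Lemma}\label{final}
Take equilibria of the games from final-stage states $(R,x^\Delta)$, with $\Delta\to0$ and $x^\Delta\to x$. Then $x_i^\Delta(t)\to\Phi_i(t)$ for every $t>0$, and $U_i(w)\to V_i(w;R,x)$ uniformly in $w$. Moreover, $V_i$ is continuous in $(w,x)$.
\end{Lemma}

\emph{Proof}. See Appendix~\ref{pfinal}.

\subsection{One Prize: Sorting by Index}

Rank the realized indices as $\sigma_{(1)}<\dots<\sigma_{(N)}$. Let $a$ be the $M$th lowest of the numbers $\os_i$, and let $\ell:=\min\{a,\sigma_{(M+2)}\}$. The \emph{index outcome} is the following.
\begin{enumerate}[(i)]
\item If more than $M$ players are stubborn, they stay forever and all the others exit at time $0$.
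\item Otherwise, the players ranked $1,\dots,M$ win, and those ranked $M+2,\dots,N$ exit at time $0$. The player ranked $M+1$ exits at time $0$ if $\sigma_{(M+1)}>\ell$. If $\sigma_{(M+1)}<\ell$, he exits when his curve reaches his type, in the final stage among the players ranked $1,\dots,M+1$ with current indices $\min\{\os_i,\ell\}$.
\end{enumerate}

\begin{Theorem}\label{index}
Suppose that $M=1$, or that the war is UTD. Along every sequence of equilibria with $\Delta\to0$, the winners are those of the index outcome with probability tending to one, and every player's exit time converges in probability to his exit time in the index outcome.
\end{Theorem}

\emph{Proof}. See Appendices~\ref{pweak} and~\ref{pindex}.
\medskip

With one prize, (L2) and (L3) give $s'=-\Phi_i\Phi_j$ for the two players $i$ and $j$ with the lowest indices. If at most one player is stubborn, the war therefore lasts
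\begin{equation*}
\int_{\min\{\sigma_{(2)},\ell\}}^{\ell}\frac{ds}{\Psi_i^{-1}(s)\,\Psi_j^{-1}(s)},\qquad \ell=\min\{\sigma_{(3)},\os_1,\dots,\os_N\}.
\end{equation*}
The other $N-2$ players affect its length only through $\ell$.

Two forces produce this outcome. The first makes the shakeout fast. The player with the highest current index still has the highest one after an opponent leaves, so that exit is worth nothing to his current type, who will not pay to wait for it. Somebody is always in this position, so current types keep falling while no time passes. The second force makes the shakeout orderly. Since it is fast, sitting through it is free. A type who is supposed to exit must then have no chance of reaching a position in which he is believed to be stronger than all but $M-1$ opponents. This prevents any player's current index from falling too far ahead of the others'.

\subsection{Several Prizes: The Failure of Instant Sorting}

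Let $\rho_i:=g_i(0)/G_i(0)$ be player $i$'s revelation rate at zero.

\begin{Theorem}\label{failure}
Suppose that $M\geq2$ and that no $M+1$ of the numbers $\rho_1,\dots,\rho_N$ are equal. There is $\delta>0$ such that, for every $\Delta<\delta$ and in every equilibrium, with probability at least $\delta$ no player is stubborn and at least $M+2$ players remain at time $\delta$.
\end{Theorem}

\emph{Proof}. See Appendix~\ref{pfailure}.
\medskip

Arbitrarily small asymmetries satisfy the condition, although $\delta$ depends on the primitives. To see the mechanism, take $M+2$ players and suppose that their shakeout takes no time. Once all have begun to exit, no current type can gain from an opponent's exit, or the types just above him would have waited. By (\ref{zero}), whenever a player exits, the other $M+1$ must then be on their saddle path. With one prize, two possible final stages share a single player, and these requirements are compatible. With several prizes they share at least two players, and each saddle path prescribes its own ratio between those players' current types.

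A weaker form of instant sorting holds in every war. By (L1), the length of the final stage is unbounded, but that of the shakeout is not.

\begin{Proposition}\label{finite}
There is $t^*<\infty$ with the following property. The probability that at least $M+2$ players remain at time $t^*$, not all of them stubborn, tends to zero as $\Delta\to0$, uniformly over equilibria.
\end{Proposition}

\emph{Proof}. See Appendix~\ref{pfinite}.

\section{Rare Stubborn Types}\label{raresec}

Stubborn types are often a device for selecting among the equilibria of a game without them. Fix the discount rates, and take distributions $G_i^\varepsilon$ as in Section~\ref{model} whose upper bounds are at most a constant. Suppose that there are numbers $b_i>0$ such that, as $\varepsilon\to0$,
\begin{equation}\label{rarecond}
\frac{\ln G_i^\varepsilon(w)}{\ln\varepsilon}\to1\quad\text{for }0\leq w<b_i,\qquad\liminf G_i^\varepsilon(w)>0\quad\text{for }w>b_i.
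\end{equation}
Thus $b_i$ is player $i$'s lowest ordinary cost, and lower costs have probability of roughly the order of $\varepsilon$. The limit distributions may overlap or may be point masses.

\begin{Theorem}\label{rare}
Let (\ref{rarecond}) hold with $b_1\leq\dots\leq b_M<b_{M+1}<\dots<b_N$. For every $t>0$,
\begin{equation*}
\lim_{\varepsilon\to0}\ \liminf_{\Delta\to0}\ \inf_{\text{equilibria}}\ \Prob(\text{players }1,\dots,M\text{ win by time }t)=1.
\end{equation*}
\end{Theorem}

\emph{Proof}. See Appendix~\ref{prare}.
\medskip

The proof does not need the equilibrium to be unique. All but the rarest types of player $N$ would exit instantly in any final stage, so they do not wait for one. Once player $N$ has left, the same holds for player $N-1$, and so on. Each of the first $M$ players can therefore win with high probability by waiting a moment.

\section{Discussion}\label{discussion}

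\subsection{Related Literature}

The closest papers are \citet{bulow1999} and \citet{li2023}. Bulow and Klemperer work in continuous time without stubborn types and let the costs paid after exit vanish. I set these costs to zero and let the period length vanish. Theorem~\ref{index} recovers their sorting for identical players, so it is asymmetry that overturns it in Theorem~\ref{failure}. Li supplies the solution of the final stage. The function (\ref{Psi}) is the one with which he describes the two-player path selected by \citet{ponsati1995}. What is new is that it ranks any number of players through a sequence of exits. \citet{kambe2019} solves the one-exit war with binary types, and selection by stubborn types goes back to \citet{fudenberg1986}.

Other wars with several exits have ex-ante identical players \citep{haigh1989,kapur1995,takahashi2015} or complete information \citep{wang2022}. Kapur also takes the limit of short periods. \citet{kuvalekar2026} solve a three-player reputational game in which one player fights two bilateral wars.

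Lemma~\ref{final} is in the spirit of the convergence theorem of \citet{abreu2000}, and Lemma~\ref{bounded}(a) below adapts a standard argument from that literature. Theorem~\ref{rare} is the counterpart, for several exits, of the two-player results on immediate concession of \citet*{kornhauser1989}, \citet{abreu2000} and \citet{myatt2025}.

\subsection{An Example and Open Questions}

Let firm $i$'s flow loss be uniform on $[-\alpha_i,1]$, so that $\Psi_i(w)=w-\alpha_i\ln(1+w/\alpha_i)$ and $\rho_i=1/\alpha_i$. An incumbent with $\alpha=1$ has an index of at most $1-\ln2\approx0.307$. An entrant with $\alpha=0.1$ and loss $1/2$ has index about $0.321$. In a market with room for one firm, the incumbent therefore wins at once against any number of entrants whose losses exceed $1/2$, even if his own loss is the largest. If instead two incumbents and two entrants compete for two places, Theorem~\ref{failure} shows that all four sometimes fight for a positive time.

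Two questions remain open. I do not prove that the limit outcome is unique when $M\geq2$, the war is not UTD, and stubborn types are not rare. Nor do I cover players who keep paying after they exit, as in Bulow and Klemperer's battles over standards.

\appendix

\section{Preliminaries}\label{prelim}

Let $\pi:=\prod_{i=1}^NG_i(0)>0$, and let $\ow$ be a constant with $\ow\geq\ow_i$ for all $i$. A bound that holds ``for small $\Delta$'' holds in all equilibria with $\Delta$ below some threshold.

\begin{proof}[Proof of Lemma~\ref{existence}]
A negative type earns a positive payoff by never exiting, so he always stays. At every history, all of a player's opponents therefore stay with probability at least $\pi$. Let $C_i(H,w)$ be the payoff of type $w$ who stays at history $H$ and acts optimally afterwards. It is a supremum of affine functions of $w$ with slopes between $-1/r_i$ and $-\pi(1-e^{-r_i\Delta})/r_i$. So it is continuous and strictly decreasing in $w$, and $C_i(H,0)\geq0$. Exit pays zero, so the cutoff is
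\begin{equation}\label{cutoff}
\max\{w\in[0,\ow_i]:C_i(H,w)\geq0\}.
\end{equation}

For existence, consider all profiles of cutoffs. They form a countable product of the intervals $[0,\ow_i]$, which is compact and convex. The exit probabilities at each history are continuous functions of finitely many cutoffs, because the denominators in Bayes' rule are at least $\pi$. By discounting, $C_i(H,w)$ is a uniform limit of finite-horizon values, so it is jointly continuous in $w$ and the profile. By strict monotonicity in $w$, (\ref{cutoff}) is continuous in the profile. The Schauder--Tychonoff theorem gives a fixed point, which is an equilibrium by the one-shot deviation principle.
\end{proof}

The following facts are used throughout.
\begin{enumerate}
\item[(P1)] Values are nonnegative, at most one for $w\geq0$, and Lipschitz in $w$ with constant $1/r_i$.
\item[(P2)] If a period changes a current type from $x_i$ to $x_i'$, staying in that period is optimal for every $w\leq x_i'$. If $x_i'<x_i$, exit is optimal for every $w\geq x_i'$.
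\item[(P3)] Player $i$'s exit probability in that period is $1-G_i(x_i')/G_i(x_i)\leq\ln G_i(x_i)-\ln G_i(x_i')$. So the exit probabilities $p_i(k)$ on a no-exit path satisfy $\sum_k\sum_ip_i(k)\leq\ln(1/\pi)$.
\item[(P4)] If the game is not over after $N$ consecutive blocks of periods, some block contains no exit.
\end{enumerate}

\begin{alemma}[Uniform bounds]\label{bounded}
For each $w>0$ there are $T(w)<\infty$ and $\delta(w)>0$ such that, for all $\Delta$, all states $(S,x)$ and all equilibria:
\begin{enumerate}[(a)]
\item every current type on the no-exit path is below $w$ at time $T(w)$;
\item if at least $|S|-M$ opponents of $i$ have current types of at least $2w$, then $i$'s current type after one period is at least $\min\{x_i,\delta(w)\}$.
\end{enumerate}
\end{alemma}

\begin{proof}
(a) Let $\lambda:=\min_i\pi w(1-e^{-r_i})/(2r_i)$, and take $L\geq1$ with $e^{-r_iL}\leq\lambda$ for all $i$. Divide the path into windows of $\lceil L/\Delta\rceil$ periods. If some current type is at least $w$ at the end of a window, it is optimal for that player's type $w$ to stay through the window while nobody exits. His payoff is nonnegative and at most $\Prob(\text{an opponent exits in the window})+\lambda-2\lambda$. So this probability is at least $\lambda$. By (P3), there are at most $\ln(1/\pi)/\lambda$ such windows.

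(b) With probability at least some $q>0$ that depends only on $w$ and the primitives, these opponents all have types above $w$. If $i$ never exits, (a) and (P4) show that he then wins by time $N(T(w)+1)$. So staying gives type $w'\geq0$ at least $qe^{-r_iN(T(w)+1)}-w'/r_i$, which is positive for small $w'$.
\end{proof}

\section{Proofs for Section~\ref{analysis}}

\subsection{Proof of Lemma~\ref{final}}\label{pfinal}

Let $T_i^\Delta(w)\in[0,\infty]$ be the time of the first period on the no-exit path that leaves $i$'s current type below $w$. It is nonincreasing in $w$, and it is an optimal exit time for $w\leq x_i^\Delta$. By Helly's theorem, any subsequence has a further subsequence along which $T_i^\Delta(w)\to T_i(w)$ for all $i$ and all $w<x_i$. The type distributions converge in total variation, so I may compute limits under those of the state $x$. Let $\tau^\Delta\to\tau$ be the first exit time of $i$'s opponents, and define
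\begin{equation*}
P_i(t|w):=E\Big[e^{-r_i\tau}\mathbf 1\{\tau\leq t\}-w\int_0^{\min\{t,\tau\}}e^{-r_is}\,ds\Big].
\end{equation*}
This payoff awards the whole prize in a tie, and it is right-continuous in $t$. The payoff of exiting at $t^\Delta$ in the discrete game is the same expression with $\tau^\Delta$, $t^\Delta$ and a strict inequality. If $t^\Delta\to t$, its upper limit is at most $P_i(t|w)$. It converges to $P_i(t|w)$ unless $t$ is a finite atom of $\tau$. Hence
\begin{equation}\label{limitvalue}
U_i(w)\to\sup_tP_i(t|w)\text{ for every }w,\qquad P_i(T_i(w)|w)=\sup_tP_i(t|w)\text{ for }w<x_i.
\end{equation}

No two players have an atom at the same finite time $t$. Suppose that $T_i=t$ on $A_i$ and $T_j=t$ on $A_j$, both of positive probability. After relabeling and passing to a subsequence, $T_i^\Delta\leq T_j^\Delta$ on a part of $A_i\times A_j$ with at least half its probability. On that part, if all other players are stubborn, player $i$ wins nothing, while $P_i$ credits him with $e^{-r_it}$. By Fatou's lemma,
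\begin{equation*}
\limsup E[U_i(w_i)\mathbf 1_{A_i}]\leq E[P_i(t|w_i)\mathbf 1_{A_i}]-\tfrac12\pi e^{-r_it}\Prob(A_i)\Prob(A_j),
\end{equation*}
which contradicts (\ref{limitvalue}).

So almost every type ties with probability zero. Payoffs in the continuous-time game are at most $P_i$, with equality in the absence of ties. By (\ref{limitvalue}), the profile $(T_i)$ is therefore an equilibrium of that game. If at least two current types are positive, (L1) identifies it. If only one is, that player faces no exit, and his positive types choose time $0$. If none is, almost no type ever exits. In each case the limit has the curves $\Phi_i$, which are continuous, and $\sup_tP_i=V_i$. This proves both convergence claims, the second uniformly by (P1).

For continuity, let $x^m\to x$. By Lemma~\ref{existence} and the above, there are $\Delta_m\to0$ and equilibria from $(R,x^m)$ whose values are within $1/m$ of $V_i(\cdot\,;R,x^m)$. These values converge uniformly to $V_i(\cdot\,;R,x)$, which is Lipschitz. \qed

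\subsection{Weakest Players}\label{pweak}

Call player $j$ \emph{weakest} at $(S,x)$ if every final-stage state $(R,y)$ with $j\in R\subseteq S$, $y\leq x$ on $R$ and $y_j=x_j$ satisfies
\begin{equation*}
V_j(y_j;R,y)=0,\qquad V_i(y_i;R,y)>0\quad\text{for every }i\in R\text{ with }y_i<x_i.
\end{equation*}
He stays weakest if opponents leave or if their current types fall. The next two lemmas hold in every war.

\begin{alemma}[No value]\label{novalue}
If $j$ is weakest at $(S,x)$, then $U_j(x_j^\Delta)\to0$ along any sequence of equilibria from states $(S,x^\Delta)$ with $\Delta\to0$ and $x^\Delta\to x$.
\end{alemma}

\begin{proof}
I use induction on $n=|S|$. The case $n=M+1$ is Lemma~\ref{final}. Let $n\geq M+2$, and let $k^*\leq\infty$ be the first period on the no-exit path in which $j$'s current type falls. By (P2), it is optimal for type $x_j^\Delta$ to stay on this path before $k^*$ and to exit at $k^*$. So he gains only if the first exit comes before $k^*$.

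If that exit does not end the game, his continuation value tends to zero, uniformly over the period and the set of players who exit. Indeed, $j$ is weakest at every limit point of the resulting states, so the induction hypothesis applies.

It remains to bound the probability that $n-M$ opponents exit together before $k^*$. Let $\epsilon_\Delta$ be the supremum of $\min_{i\in B}p_i(k)$ over $k<k^*$ and over sets $B$ of $n-M$ opponents. Since $n-M\geq2$, (P3) bounds this probability by $2^N\epsilon_\Delta\ln(1/\pi)$. Suppose that $\epsilon_\Delta$ does not tend to zero. Along a subsequence there are then a set $B$, a number $\epsilon>0$ and periods $k<k^*$ with $p_i(k)\geq\epsilon$ on $B$, such that the current types after period $k$ converge to some $y$. Take $i\in B$ and $R:=(S\setminus B)\cup\{i\}$. Then $y\leq x$, $y_j=x_j$ and $y_i<x_i$, so $V_i(y_i;R,y)>0$. If $i$'s cutoff type stays in period $k$, exactly the players in $B\setminus\{i\}$ exit with probability at least $\pi\epsilon^N$, and the period costs him at most $\ow\Delta$. By Lemma~\ref{final}, staying gives him a positive payoff for small $\Delta$. This contradicts (P2).
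\end{proof}

\begin{alemma}[No waiting]\label{nowait}
Take equilibria with $\Delta\to0$ from states with a fixed set $S$ of at least $M+2$ players, and suppose that $x^\Delta(t)\to x(t)$ for all $t>0$. For almost every $t$, no player $j$ with $x_j(t)>0$ is weakest at $(S,x(t))$.
\end{alemma}

\begin{proof}
The monotone function $x(\cdot)$ is differentiable almost everywhere. Let $t$ be a point of differentiability, and suppose that $j$ is weakest there with $x_j(t)>0$. Consider the window from $t-\tau$ to $t$, for small $\tau>0$ and then small $\Delta$. By (P3), the exit probabilities in the window sum to at most $C\tau$, with $C$ independent of $\tau$. Two players thus exit together with probability at most $C^2\tau^2$.

It is optimal for type $x_j^\Delta(t)$ to stay through the window while nobody exits. His value at its end tends to zero by Lemma~\ref{novalue}. Fix $\epsilon>0$. A single exit does not end the game, and it leaves current types close to $x(t)$. So by Lemma~\ref{novalue} and (P1), his value after a single exit is at most $\epsilon$ when $\tau$ and $\Delta$ are small. With probability at least $\pi$ he pays his cost for the whole window. Since his value at its start is nonnegative, letting $\Delta\to0$ gives
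\begin{equation*}
\pi x_j(t)\,\tau e^{-r_j\tau}\leq C\tau\epsilon+C^2\tau^2.
\end{equation*}
Dividing by $\tau$, and letting $\tau$ and then $\epsilon$ tend to zero, gives $x_j(t)\leq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{index}}\label{pindex}

Let $M=1$ or let the war be UTD. At a final-stage state, (L3) and (\ref{zero}) give $V_j(x_j;R,x)=0$ if $j$ has the highest current index. Moreover,
\begin{equation}\label{positive}
V_i(w;R,x)>0\quad\text{if }w\geq x_i\text{ and some opponent has current index above }\Psi_i(w).
\end{equation}
This is clear if an opponent exits instantly. Otherwise two opponents share the highest current index, so $M\geq2$ and the war is UTD. Let $j$ be one of them. For small $t$ we have $\eta_i(t)=0$, so $h_{-i}(t)\geq h_{-j}(t)=\Phi_j(t)>w$, and (\ref{V}) gives (\ref{positive}).

At every state, a player with the highest current index is therefore weakest. By Lemma~\ref{nowait}, every pointwise limit of no-exit paths in the shakeout is zero for all $t>0$. Helly's theorem then gives, for every $t>0$,
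\begin{equation}\label{fast}
x^\Delta(t)\to0\quad\text{uniformly over states with }|S|\geq M+2\text{ and over equilibria}.
\end{equation}
By a diagonal argument and (P4), there are $t_\Delta\to0$ and $\epsilon_\Delta\to0$ such that, whenever at least $M+2$ players remain at time $t_\Delta$, all their current types are below $\epsilon_\Delta$. I call the periods before time $t_\Delta$ the \emph{opening}.

\begin{alemma}[Value of a lead]\label{lead}
For every $\mu>0$ there is $\kappa\in(0,1)$ such that, for small $\Delta$ and at every state, $U_i(w)\geq\kappa$ whenever $w\geq x_i$ and at most $M-1$ opponents have current index below $\Psi_i(w)+\mu$.
\end{alemma}

\begin{proof}
For $M+1$ players, this follows from (\ref{positive}), Lemma~\ref{final} and compactness. Consider $n\geq M+2$ players, and let $\kappa'$ be the constant for fewer players and margin $\mu/2$. Let $J\neq\emptyset$ be the set of opponents with current index at least $\Psi_i(w)+\mu$. Indices are Lipschitz and densities are bounded away from zero. So, with probability at least some $q>0$ that depends only on $\mu$, all members of $J$ have realized index above $\Psi_i(w)+\mu/2$.

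Let type $w$ stay until the first exit or until time $t$, and then act optimally. On the event just described, (\ref{fast}) makes the first exit come before $t$ when $\Delta$ is small. He then wins, or has value at least $\kappa'$, because a remaining player's current index is at least his realized index. Hence $U_i(w)\geq q\kappa'e^{-r_i(t+\Delta)}-\ow(t+\Delta)$. Choosing $t$ small completes the induction.
\end{proof}

Now fix a sequence of equilibria of the original game with $\Delta\to0$. Given the opponents' types $w_{-i}$, the \emph{$i$-play} is the play in which $i$ never exits and the others follow the equilibrium. Up to and including the period in which $i$ actually exits, it has the same cutoffs and the same moves by opponents as the actual play.

\begin{alemma}[No lead after a cutoff has passed]\label{nolead}
Let $0<\theta<\theta'$ and $\theta<\os_i$. Let $B_i(\theta,\theta')$ be the set of $w_{-i}$ for which, after some opening period of the $i$-play, $s_i<\theta$ and at most $M-1$ of the opponents who have not exited have current index below $\theta'$. Then $\Prob(B_i(\theta,\theta'))\to0$.
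\end{alemma}

\begin{proof}
Let $w:=\Psi_i^{-1}(\theta)$, and let $H$ be an opening history at which $i$'s current type first falls below $w$. By (P2), exit is optimal for type $w$ at $H$. He could instead stay until the stated event occurs or the opening ends. If the event occurs, he has won, or he has value at least $\kappa$ by Lemma~\ref{lead} with $\mu=\theta'-\theta$. So
\begin{equation*}
\Prob(B_i(\theta,\theta')\mid H)\,\kappa e^{-r_i(t_\Delta+\Delta)}\leq\ow(t_\Delta+\Delta).
\end{equation*}
Averaging over $H$ proves the claim.
\end{proof}

\begin{alemma}[No overshooting]\label{overshoot}
Let $0<\theta<\theta'<\min\{a,\os_i\}$. Let $D_i(\theta,\theta')$ be the set of $w_{-i}$ for which at most $M$ opponents have realized index below $\theta'$, and $s_i<\theta$ after some opening period of the $i$-play. Then $\Prob(D_i(\theta,\theta'))\to0$.
\end{alemma}

\begin{proof}
Fix $\theta<\theta_1<\theta_2<\theta'$, and let $J_l$ be the set of types of player $l$ with index in $(\theta_1,\theta_2)$. Take $w_{-i}\in D_i(\theta,\theta')\setminus B_i(\theta,\theta_1)$, and let $k$ be the first period after which $s_i<\theta$. After it, at least $M$ remaining opponents have current index below $\theta_1$. Fewer than $M$ players have $\os_l<a$, so one of these opponents, say $j$, has $\os_j\geq a>\theta'$. Since $\sigma_j<\theta'$, at most $M-1$ players other than $i$ and $j$ have realized index below $\theta'$.

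Let $k_i,k_j\leq k$ be the first periods after which $s_i$ and $s_j$, respectively, are below $\theta_2$.

Suppose that $k_i\leq k_j$, and replace $w_j$ by any type in $J_j$. The $i$-play is unchanged until $j$ exits, which he does in a period between $k_j$ and $k$. After that period, $s_i<\theta_2$ and at most $M-1$ remaining opponents have current index below $\theta'$. The modified profile thus lies in $B_i(\theta_2,\theta')$.

Suppose that $k_j<k_i$, and give $i$ any type in $J_i$. The $j$-play agrees with the original $i$-play until $i$ exits, which he does in a period between $k_i$ and $k$. In the same way, the types of $j$'s opponents lie in $B_j(\theta_2,\theta')$.

By independence and Fubini's theorem,
\begin{equation*}
\Prob(D_i(\theta,\theta'))\leq\Prob(B_i(\theta,\theta_1))+\sum_{j\neq i:\ \os_j\geq a}\Big[\frac{\Prob(B_i(\theta_2,\theta'))}{\Prob(w_j\in J_j)}+\frac{\Prob(B_j(\theta_2,\theta'))}{\Prob(w_i\in J_i)}\Big].
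\end{equation*}
The denominators are positive constants, so Lemma~\ref{nolead} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{index}]
By the Borel--Cantelli lemma, every subsequence has a further subsequence along which almost every type profile eventually lies outside each set $B_i(\theta,\theta')$ and $D_i(\theta,\theta')$ with rational arguments. It suffices to prove convergence at such a profile. I may assume that its indices are distinct and differ from $0$ and from every $\os_l$.

If more than $M$ players are stubborn, at least $M+2$ players remain as long as any other player does. Every other player then exits in the opening when $\Delta$ is small, as required.

Otherwise $\ell>0$, and for small $\Delta$ the shakeout ends in an opening period $k^*$. Let $R:=\{i:\sigma_i<\ell\}$. It has at most $M+1$ members. If $\ell=\sigma_{(M+2)}$, it has exactly $M+1$. If $\ell=a$, it contains $M$ players with the lowest $\os_i$.

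\emph{Step 1 (the members of $R$ survive the opening).} Let $i\in R$, and take rationals with $\max\{\sigma_i,0\}<\theta<\theta'<\min\{\os_i,\ell\}$. At most $M$ opponents have index below $\theta'$. Since the profile lies outside $D_i(\theta,\theta')$, we have $s_i\geq\theta>\sigma_i$ throughout the opening of the $i$-play. So $i$ does not exit in the opening, and his current index after $k^*$ has lower limit at least $\min\{\os_i,\ell\}$.

\emph{Step 2 (the case $\ell=\sigma_{(M+2)}<a$).} The players who remain after $k^*$ are those in $R$. The player $j$ ranked $M+2$ exits in a period $k\leq k^*$, which takes $s_j$ below $\ell$. Take rationals $\ell<\theta<\theta'<\theta''<\min\{a,\os_j\}$ with no realized index in $(\ell,\theta'')$. The profile lies outside $B_j(\theta,\theta')$, so after period $k$ at least $M$ remaining opponents of $j$ have current index below $\theta'$. They belong to $R$, and one of them, say $i$, has $\os_i\geq a$. After $k^*$ we still have $s_i<\theta'$. The profile lies outside $B_i(\theta',\theta'')$, so all $M$ other members of $R$ then have current index below $\theta''$.

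Since $\theta''$ can be arbitrarily close to $\ell$, Step~1 shows that the current indices after $k^*$ converge to $\min\{\os_i,\ell\}$. At least two of these limits equal $\ell$. By Lemma~\ref{final} and (L3), the planned exit time of each member of $R$ who is not stubborn converges to the time at which $s(t)=\sigma_i$. The player ranked $M+1$ thus exits first, at the time given by the index outcome.

\emph{Step 3 (the case $\ell=a$).} By Step~1, $M$ players with the lowest $\os_i$ survive period $k^*$, with current indices converging to $\os_i\leq a$. If nobody else survives, they form $R$ and win in the opening, as required. Otherwise one more player $j$ survives, and I pass to a subsequence along which $j$ is fixed and the state converges. His limiting current index is at least $a$, by Step~1 if $\sigma_j<a$ and by $s_j\geq\sigma_j$ if $\sigma_j>a$. By (L3), the limiting curves are those for the current indices $\min\{\os_i,a\}$. If $\sigma_j<a$, the conclusion follows as in Step~2. If $\sigma_j>a$, then $|R|=M$, and Lemma~\ref{final} shows that $j$'s exit time tends to zero while the planned exit times in $R$ stay away from zero. This is again the index outcome.
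\end{proof}

\subsection{Proof of Theorem~\ref{failure}}\label{pfailure}

Assume the hypotheses of the theorem. For a set $R$ of $M+1$ players, let $\Gamma_R$ be the set of strictly positive $x$ with $V_i(x_i;R,x)=0$ for all $i\in R$. By (\ref{zero}) and (L4), it lies on the saddle path of $R$.

\begin{alemma}[Incompatible saddle paths]\label{saddles}
Let $|S|=M+2$, and let $A$ be a largest subset of $S$ on which $\rho_i$ is constant. There is $\xi>0$ such that no $x\in(0,\xi)^S$ has both $x_{-j}\in\Gamma_{S\setminus\{j\}}$ and $x_{-l}\in\Gamma_{S\setminus\{l\}}$ with $j\in A$ and $l\in S\setminus A$.
\end{alemma}

\begin{proof}
Let $\nu_R>0$ be the unique solution of $\sum_{i\in R}(1+\nu\rho_i)^{-1}=M$. The linearization of (\ref{ode}) at $0$ is $\zeta_i'=(\zeta_i-\frac1M\sum_k\zeta_k)/\rho_i$. Substitution shows that $\zeta_i=(1+\nu_R\rho_i)^{-1}$ is an eigenvector with eigenvalue $-\nu_R$. By (L4),
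\begin{equation*}
\frac{x_p}{x_q}\to\frac{1+\nu_R\rho_q}{1+\nu_R\rho_p}\qquad\text{as }x\to0\text{ in }\Gamma_R.
\end{equation*}

Let $j\in A$ and $l\in S\setminus A$. Since $\rho_j\neq\rho_l$, we have $\nu_{S\setminus\{j\}}\neq\nu_{S\setminus\{l\}}$. The $M$ players in $S\setminus\{j,l\}$ do not all have the same $\rho_i$. If they did, then $|A|\geq M$, and so $|A|=M$ by hypothesis. Those players would then include $M-1\geq1$ members of $A$ and one nonmember, a contradiction. So there are $p,q\in S\setminus\{j,l\}$ with $\rho_p\neq\rho_q$. The limit above is then strictly monotone in $\nu_R$, and the two sets give different limits for $x_p/x_q$.
\end{proof}

\begin{alemma}[Slow start]\label{slow}
For every $w>0$ there is $\delta>0$ with the following property. If $\Delta<\delta$, $|S|=M+2$ and all $x_i\geq w$, then $x_i^\Delta(\delta)\geq\delta$ for all $i\in S$ in every equilibrium from $(S,x)$.
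\end{alemma}

\begin{proof}
Otherwise there are a set $S$, equilibria with $\Delta\to0$ whose initial states converge to a strictly positive $x^0$, and times $t_\Delta\to0$ with $\min_ix_i^\Delta(t_\Delta)\to0$. Join the successive states on the no-exit path up to time $t_\Delta$ by segments, one for each period. Parametrize the resulting path by the total fall $u$ of all coordinates, and keep it constant after its end. The paths are $1$-Lipschitz, so along a subsequence they converge uniformly to a nonincreasing path $\gamma$. Let $u^*>0$ be the first parameter at which a coordinate of $\gamma$ is zero, and let $z:=\gamma(u^*)$. On $[0,u^*]$, the sum of the coordinates falls at unit speed.

\emph{Step 1 (at most one coordinate of $z$ is positive).} Suppose that $z_i=0$ and $z_j,z_l>0$. Every period whose segment starts at or before $u^*$ begins with the current types of $j$ and $l$ bounded away from zero. Since $|S|-M=2$, Lemma~\ref{bounded}(b) keeps $i$'s current type bounded away from zero through all these periods. This contradicts $z_i=0$.

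So $Z:=\{i:z_i=0\}$ has at least $M+1\geq3$ members. Fix $u_1<u^*$ such that $\gamma_i(u_1)<x_i^0$ for all $i\in Z$.

\emph{Step 2 (types who exit cannot gain by staying).} Let $f_j(k)$ be the fall of $j$'s current type in period $k$. Let $U_i^{j,k}$ be $i$'s value after $j$ alone exits in that period. Suppose that $u'<u^*$ and $\gamma_i(u')<w'<x_i^0$, and let $K$ be the set of periods whose segments end at or after $u'$. For small $\Delta$, (P2) makes exit optimal for type $w'$ in a period no later than the first one in $K$. Staying instead until the first exit, or until time $t_\Delta$, has a vanishing cost. The first exit is by $j$ alone in period $k\in K$ with probability at least a constant times $f_j(k)$. It is by $j$ and $l$ together, which makes $i$ win, with probability at least a constant times $f_j(k)f_l(k)$. Hence, for distinct opponents $j$ and $l$,
\begin{equation}\label{nogain}
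\sum_{k\in K}f_j(k)\,U_i^{j,k}(w')\to0,\qquad\sum_{k\in K}f_j(k)f_l(k)\to0.
\end{equation}
Every pair $\{j,l\}$ omits some member of $Z$. So the second limit holds for every pair when $u'\geq u_1$.

\emph{Step 3 (zero values along the path).} Let $E_j$ be the set of $u\in(u_1,u^*)$ such that $\gamma_j$ is constant on no neighborhood of $u$. I claim that
\begin{equation}\label{onpath}
V_i\big(\gamma_i(u);S\setminus\{j\},\gamma_{-j}(u)\big)=0\qquad\text{for }u\in E_j\text{ and }i\in Z\setminus\{j\}.
\end{equation}
Suppose not. By Lemma~\ref{final}, there are $\kappa,\epsilon>0$ and $w'\in(\gamma_i(u),x_i^0)$ such that, for small $\Delta$, $U_i(w')\geq\kappa$ at all states of $S\setminus\{j\}$ within $\epsilon$ of $\gamma_{-j}(u)$ in each coordinate. Take an interval $I=[u',u'']\subset(u_1,u^*)$ with $u$ in its interior, length below $\epsilon/2$ and $\gamma_i(u')<w'$. Let $d:=\gamma_j(u')-\gamma_j(u'')>0$, and let $k'$ be the last period whose segment meets $I$. Along a subsequence, one of two cases holds.

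If $f_j(k')\leq d/2$, the earlier periods whose segments meet $I$ end inside $I$, and their falls $f_j(k)$ sum to at least $d/2-o(1)$. In each of them $U_i^{j,k}(w')\geq\kappa$. If $f_j(k')>d/2$, the second limit in (\ref{nogain}) gives $f_l(k')\to0$ for all $l\neq j$, so $U_i^{j,k'}(w')\geq\kappa$. Both cases contradict the first limit in (\ref{nogain}), which proves (\ref{onpath}).

\emph{Step 4 (connectedness).} First, $z=0$. Otherwise take distinct $i,j\in Z$. Since $\gamma_j$ is positive before $u^*$ and zero at $u^*$, the set $E_j$ accumulates at $u^*$. By (\ref{onpath}) and continuity, $V_i(0;S\setminus\{j\},z_{-j})=0$. But at this state the one player with a positive current type exits instantly, which contradicts (\ref{zero}).

So $Z=S$, and (\ref{onpath}) says that $\gamma_{-j}(u)\in\Gamma_{S\setminus\{j\}}$ for $u\in E_j$. Increase $u_1$ so that all coordinates are below the $\xi$ of Lemma~\ref{saddles} on $(u_1,u^*)$. Each $E_j$ is nonempty and closed in this interval. Together they cover it, because the sum of the coordinates falls strictly. By Lemma~\ref{saddles}, $\bigcup_{j\in A}E_j$ and $\bigcup_{l\in S\setminus A}E_l$ are disjoint, and $A\neq S$. An interval cannot be split into two disjoint nonempty relatively closed sets.
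\end{proof}

\begin{proof}[Proof of Theorem~\ref{failure}]
Fix $w>0$ with $2w<\min_i\ow_i$, and let $\Omega$ be the event that all types exceed $2w$. On $\Omega$ the game ends, by Lemma~\ref{bounded}(a). Consider the period in which the number of players first falls below $M+2$. By Lemma~\ref{bounded}(b), it leaves every player who entered it with a current type of at least $w_0:=\min\{2w,\delta(w)\}$. Choose, by a fixed rule, a set $J$ of the players who exit in that period such that exactly $M+2$ would remain if those in $J$ stayed. If the types in $J$ are replaced by stubborn types, play reaches a state with exactly $M+2$ players, all with current types of at least $w_0$.

Some $J$ is chosen with probability at least $2^{-N}\Prob(\Omega)$. By independence, equilibrium play therefore reaches such a state with probability at least $2^{-N}\pi\Prob(\Omega)$. Let $\delta_0$ be given by Lemma~\ref{slow} for $w_0$. Conditional on the first such history, all $M+2$ remaining types lie in $(0,\delta_0)$ with probability at least $\prod_{i=1}^N[G_i(\delta_0)-G_i(0)]$. In that event none of these players exits for a further time $\delta_0$. No player is stubborn, since all the others have exited. None of these bounds depends on $\Delta<\delta_0$ or on the equilibrium.
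\end{proof}

\subsection{Proof of Proposition~\ref{finite}}\label{pfinite}

Consider a state in the shakeout with all current types at most $\xi$. A player can win only if at least two opponents are not stubborn, which has probability at most $C\xi^2$ for a constant $C$. If $i$'s current type is still at least $\xi/2$ after $k$ periods without exit, it is optimal for type $\xi/2$ to stay through them. Hence
\begin{equation*}
\frac{\pi\xi}{2}\cdot\frac{1-e^{-r_ik\Delta}}{r_i}\leq C\xi^2.
\end{equation*}
For $\xi$ at most some constant $\xi_0>0$, this gives $k\Delta\leq4C\xi/\pi$. So all current types fall below $\xi/2$ within time $4C\xi/\pi+\Delta$.

By Lemma~\ref{bounded}(a) and a geometric sum, every no-exit path in the shakeout has all current types below $2^{-m}\xi_0$ by time $T(\xi_0)+1+8C\xi_0/\pi+m\Delta$. Take $m=\lfloor1/\Delta\rfloor$ and $t^*:=N(T(\xi_0)+8C\xi_0/\pi+3)$. By (P4), if at least $M+2$ players remain at $t^*$, all their types are below $2^{-m}\xi_0$. The probability that some type lies in $(0,2^{-m}\xi_0)$ tends to zero. \qed

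\section{Proof for Section~\ref{raresec}}\label{prare}

I drop the superscript $\varepsilon$ and take $\ow$ independent of $\varepsilon$. For each $j>M$, fix $\beta$ and $\beta'$ with $b_{j-1}<\beta<\beta'<b_j$, and define
\begin{equation*}
q_j:=G_j(\beta')\cdot\max_{i<j}G_i(0)^{-\beta/\beta'}\cdot\prod_{i<j}G_i(\beta)^{-\ow/\beta'}.
\end{equation*}
By (\ref{rarecond}), $q_j=\varepsilon^{1-\beta/\beta'+o(1)}\to0$.

\begin{alemma}[Instant exit in every final stage]\label{bound}
At every final-stage state $(R,x)$ with $j=\max R$, we have $G_j(\Phi_j(0))\leq q_j$.
\end{alemma}

\begin{proof}
Since $q_j\geq G_j(\beta')$, I may assume that $\Phi_j(0)>\beta'$. Then at least two current types are positive, and (L1) applies to those players. Let $t_2$ be the time at which $\Phi_j=\beta'$. Let $t_1$ be the first time at which some active opponent has $\Phi_i\leq\beta$, or $t_2$ if that is earlier.

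On $(0,t_1)$, (L2) gives $h_{-j}\geq\Phi_j\geq\beta'$, and every active opponent has $\Phi_i>\beta$. Integrating $h_{-j}$ gives $\beta't_1\leq\sum_{i<j}\ln(1/G_i(\beta))$. Some opponent $l$ is active from time $0$, so $\eta_j\leq h_{-l}=\Phi_l\leq\ow$.

On $(t_1,t_2)$, a fixed active opponent $i$ has $\Phi_i\leq\beta<\beta'\leq\Phi_j$. Let $m\geq0$ be the total hazard of the players other than $i$ and $j$. When $j$ is active, (L2) gives $\eta_j=\Phi_i-m$ and $\eta_i=\Phi_j-m$. So $\eta_j\Phi_j-\eta_i\Phi_i=m(\Phi_i-\Phi_j)\leq0$, and $\eta_j\leq(\beta/\beta')\eta_i$. This also holds when $j$ is inactive. Since $\int_0^\infty\eta_i\leq\ln(1/G_i(0))$,
\begin{equation*}
\ln\frac{G_j(\Phi_j(0))}{G_j(\beta')}=\int_0^{t_2}\eta_j\leq\frac{\ow}{\beta'}\sum_{i<j}\ln\frac1{G_i(\beta)}+\frac{\beta}{\beta'}\max_{i<j}\ln\frac1{G_i(0)}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rare}]
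Fix $\varepsilon$ so small that $q:=2\sum_{j>M}q_j<1$. Consider a state $(S,x)$ with $j=\max S$ and $G_j(x_j)>q_j$. By Lemma~\ref{bound}, $j$ exits instantly at every final-stage state in the definition of a weakest player. By (L1) and (\ref{zero}), he is therefore weakest at $(S,x)$.

Fix $\tau>0$. For small $\Delta$, from every state and with $j=\max S$, we have $G_j(x_j^\Delta(\tau))<2q_j$. In the final stage this follows from Lemmas~\ref{final} and~\ref{bound} and compactness. In the shakeout it follows from Helly's theorem and Lemma~\ref{nowait}, which gives $G_j(x_j(u))\leq q_j$ on every limit path for almost every, and hence every, time $u>0$.

With probability at least $1-q$, every $j>M$ has $G_j(w_j)>2q_j$. On this event, every block of $\lceil\tau/\Delta\rceil$ periods contains an exit until the game ends, even if some player $i\leq M$ always stays. By (P4), a type $w\geq0$ of such a player who stays for $N$ blocks obtains at least
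\begin{equation*}
(1-q)e^{-r_iN(\tau+\Delta)}-\ow N(\tau+\Delta).
\end{equation*}
If he fails to win by time $t$ with probability $p$ in equilibrium, his payoff is at most $1-(1-e^{-r_it})p$. Letting $\Delta\to0$ and then $\tau\to0$ gives $\limsup p\leq q/(1-e^{-r_it})$, uniformly over types $w\geq0$ and equilibria. The probability that one of players $1,\dots,M$ fails to win by $t$ thus has upper limit at most $\sum_{i\leq M}[G_i(0)+q/(1-e^{-r_it})]$. This bound tends to zero with $\varepsilon$.
\end{proof}

\end{document}
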